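\documentclass[onecolumn,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact classification of the band crossings of a periodic P\"oschl-Teller potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the closed gaps of the periodic P\"oschl-Teller potential, for every real strength $l(l+1)$ and every lattice constant. If $l$ is a positive integer, no gap ever closes. For any other $l>0$, each of the gaps numbered $\lfloor l\rfloor+2,\lfloor l\rfloor+4,\dots$ closes at exactly one lattice constant, these closings occur one at a time and in order, and all other gaps stay open. We also treat the lattice of barriers, locate the closings asymptotically, and find the Zak phase of every band of the lattice of wells.
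\end{abstract}

\maketitle

\section{Introduction}

Much of our intuition about electrons in crystals comes from the few one-dimensional lattices whose band equation can be written down exactly, beginning with that of Kronig and Penney.\cite{kronig} Such an equation is usually transcendental, however, and by itself it does not answer a basic question: are two consecutive bands separated, or do they touch? A plot cannot distinguish a narrow gap from a closed one, and the difference matters. When a gap of a symmetric crystal closes and reopens, its edge states may exchange their parities. This is the origin of Shockley surface states,\cite{shockley} and it changes the Zak phases of the adjacent bands.\cite{kohn,zak}

General theory gives only partial information. The first gap of a non-constant symmetric single-well potential is open,\cite{huang} and high gaps can be studied asymptotically.\cite{eastham} A full list of the closed gaps is available only in special cases. The classical ones are the Mathieu potential, whose gaps are all open,\cite{ince} and the Whittaker-Hill and Lam\'e potentials; all three are handled through three-term recurrences.\cite{magnus} Criteria are also known for step potentials.\cite{yoshitomi} Very recently Camara da Silva\cite{camara} described the gap closings of the singular, trigonometric P\"oschl-Teller lattice,\cite{scarf,gesztesy} whose band edges are elementary functions of the couplings.

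Here we consider the regular lattice obtained by cutting the well $-l(l+1)\sech^2x$ to a cell and repeating it. Di Filippo and Noce\cite{difilippo} used supersymmetry to derive its band equation for $l=1$ and $l=2$. They discussed the gaps graphically, finding that most of those at positive energy are very small and suggesting that the first of them may disappear as the width of the well is varied. The band equation of a related comb of truncated wells appears in the work of Santamaria-Sanz.\cite{santamaria} In these models the band edges are not explicit and, to our knowledge, the closed gaps have not been classified. Our purpose is to classify them for all real strengths, all lattice constants and all gap indices. The idea is to read the order of the two edges of a gap from the slope of the probability density of a scattering state of the isolated well.

In Sec.~II we derive a test for the order of the edges and an inequality for the density, both valid for any smooth symmetric cell. In Sec.~III we apply them to the P\"oschl-Teller potential, first isolated and then periodic, and prove the classification. Sec.~IV contains our conclusions. The longer calculations are collected in the Appendix.

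\section{General properties of symmetric lattices}

Let $V$ be a smooth, real, even function. We restrict it to $[-a,a]$ and repeat it with period $2a$. With $\hbar^2/2m=1$, the Schr\"odinger equation in the cell is
\begin{equation}
\psi''+Q\psi=0,\qquad Q=E-V. \label{se}
\end{equation}
Let $u$ and $v$ be its even and odd solutions, with $u(0)=v'(0)=1$, so that $uv'-u'v=1$. The Bloch momentum $\gamma$ obeys
\begin{equation}
\cos 2a\gamma=\Delta(E)\equiv(uv)'(a),\qquad \Delta^2-1=4\,(uu'vv')(a). \label{disc}
\end{equation}
The zeros in $E$ of $(uv)(a)$ are the Dirichlet levels $\mu_1<\mu_2<\cdots$ of the cell. Those of $(u'v')(a)$ are the Neumann levels $\nu_0<\nu_1<\cdots$. We shall use the following standard facts.\cite{eastham,magnus} The spectrum starts at $\nu_0$, and the $n$-th gap, lying between bands $n$ and $n+1$, has endpoints $\mu_n$ and $\nu_n$. The corresponding states have parities $(-1)^{n-1}$ and $(-1)^n$. Both levels are continuous in $a$, and $\mu_n$ is strictly decreasing in $a$. The object to study is therefore the signed width
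\begin{equation}
g_n(a)=\nu_n(a)-\mu_n(a),\qquad n\geq1,
\end{equation}
which vanishes exactly when the gap is closed.

As in Milne's amplitude method,\cite{milne} take a complex solution of Eq.~\eqref{se} carrying a current $J=\im(\psi^*\psi')>0$, and put $P=|\psi|^2$ and $G=|\psi'|^2$. Then $PG\geq J^2$ and
\begin{equation}
P''=2(G-QP),\qquad G'=-QP',\qquad P'''+4QP'+2Q'P=0. \label{PG}
\end{equation}
For any such solution we have the test
\begin{equation}
\sgn g_n(a)=\sgn\left[P'(a)-(-1)^nP'(0)\right]\qquad\text{at }E=\mu_n(a). \label{test}
\end{equation}
To prove it, let $y=u$ for even $n$ and $y=v$ for odd $n$. The levels $\mu_{n-1}$ and $\mu_{n+1}$ are consecutive zeros of $y(a)$, with the convention $\mu_0=-\infty$. Between them $y'(a)/y(a)$ has the negative energy derivative $-y(a)^{-2}\int_0^ay^2dx$, and it vanishes at $\nu_n$. Hence $g_n$ has the sign of $(yy')(a)$ at $E=\mu_n$. At this energy the solution of the other parity vanishes at $a$, so the Wronskian gives $(uv)'(a)=(-1)^n$. Differentiating $P=P(0)u^2+P'(0)uv+G(0)v^2$, we see that the bracket in Eq.~\eqref{test} is a positive multiple of $(yy')(a)$, as required.

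We next need to control the sign of $P'$, a type of question studied by Hartman.\cite{hartman} Wherever $Q>0$, define
\begin{equation}
h=Q^{-1/2},\qquad \mathcal L=2h(G+QP)-h'P'.
\end{equation}
This is a variant of a function used by Lazer in stability theory.\cite{lazer} From Eq.~\eqref{PG} and $hQ'=-2h'Q$ we get $[2h(G+QP)]'=h'P''$. Moreover $h(G+QP)\geq2\sqrt{PG}\geq2J$. Thus
\begin{equation}
\mathcal L'=-h''P',\qquad h'P'\geq4J-\mathcal L. \label{lyap}
\end{equation}
These relations will be integrated outwards from the centre where $h$ is convex, and inwards from infinity where $h$ is concave.

\section{Exact band crossings for the periodic P\"oschl-Teller potential}

\subsection{P\"oschl-Teller potential: the isolated well}

We measure lengths in units of the width $1/\alpha$ of the well and energies in units of $\hbar^2\alpha^2/2m$. The potential is\cite{poschl}
\begin{equation}
V=-\lambda z,\qquad \lambda=l(l+1)\neq0,\qquad z=\sech^2x,\qquad t=\tanh x. \label{pot}
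\end{equation}
For a well, $\lambda>0$, we take $l>0$. There are then $\lceil l\rceil$ bound states, with energies $-(l-j)^2$ for integers $0\leq j<l$.\cite{flugge} For a barrier, $\lambda<0$, we take $-1/2\leq l<0$ or $l\in-1/2+i\mathbb R$, and $\sin\pi l$ is real and negative. We set
\begin{equation}
\epsilon=\sgn\lambda,\qquad \rho=\sin\pi l,\qquad
n_0=\begin{cases}\lfloor l\rfloor,&\lambda>0,\\ 0,&\lambda<0,\end{cases}
\end{equation}
so that $\epsilon\rho=(-1)^{n_0}|\rho|$ in every case.

For $E=k^2$ with $k>0$, the solution behaving as $e^{ikx}$ at $+\infty$ and the transmission amplitude are known to be\cite{flugge,cooper}
\begin{equation}
f=e^{ikx}\,{}_2F_1\!\left(-l,l+1;1-ik;\frac{1-t}{2}\right),\qquad
T=\frac{ik}{f(0)f'(0)}=\frac{\Gamma(-l-ik)\Gamma(1+l-ik)}{\Gamma(-ik)\Gamma(1-ik)}. \label{jost}
\end{equation}
The current of $f$ is $k$. We write $F=|f|^2$ and introduce
\begin{equation}
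R(x,E)=\frac{\sinh\pi k}{k}\,F'(x),\qquad
M(E)=\frac{\sinh\pi k}{k(1+E)}=\pi\prod_{m\geq2}\left(1+\frac E{m^2}\right).
\end{equation}

The third-order equation in \eqref{PG} has the basis $|f|^2$, $\re f^2$, $\im f^2$, so $F$ is its only solution tending to $1$ at $+\infty$. Substituting $\sum_jc_jz^j$ with $c_0=1$ gives
\begin{equation}
c_{j+1}=\frac{(j+\frac12)\,[j(j+1)-\lambda]}{(j+1)\,[(j+1)^2+E]}\,c_j .
\end{equation}
This series converges for $x>0$ and equals $F$, which is a classical product formula of Clausen's type.\cite{bailey} Define $w_j=(\frac12)_j/j!$, so that $\sum_{j\geq0}w_jz^j=1/t$. Using $z'=-2zt$, we obtain
\begin{equation}
R=t\sum_{j\geq0}r_jw_jz^j,\qquad r_0=0,\qquad
r_j=2\pi\lambda\prod_{m=1}^{j-1}\left(1-\frac{\lambda}{m(m+1)}\right)\prod_{m>j}\left(1+\frac E{m^2}\right)\quad(j\geq1). \label{series}
\end{equation}
Thus $R$ is a weighted mean of the $r_j$, and each weight tends to zero as $x\to0$. Since $m(m+1)-\lambda=(m-l)(m+l+1)$, it follows that
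\begin{equation}
R(0,E)=\lim_{j\to\infty}r_j=\frac{2\pi\lambda}{\Gamma(1-l)\Gamma(2+l)}=2\rho \label{Rzero}
\end{equation}
at every positive energy.

The second simplification is that $h$ has at most one inflection point on $x>0$:
\begin{equation}
h'=\frac{\lambda zt}{Q^{3/2}},\qquad h''=\frac{\lambda z\,[(\lambda+3E)z-2E]}{Q^{5/2}}. \label{hpp}
\end{equation}
For a well, let $\Omega$ be the region of concavity,
\begin{equation}
\Omega=\{(x,E):\ x>0,\ E>0,\ (\lambda+3E)z<2E\},
\end{equation}
in which necessarily $z<2/3$. For a barrier, let $\Omega$ be the whole quadrant $x>0$, $E>0$. The lattice problem will be reduced to three properties of the isolated potential.

\medskip
\noindent\textbf{(I)} \textit{If $\lambda>0$, $a>0$, $E>-\lambda$ and $(a,E)\notin\Omega$, there is a solution with $J>0$, $P'(0)=0$ and $P'(a)>0$.}

\smallskip
\noindent\textbf{(II)} \textit{$\epsilon R>0$ throughout $\Omega$.}

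\smallskip
\noindent\textbf{(III)} \textit{Suppose that $\rho\neq0$, $(a,E)\in\Omega$ and $\epsilon R(a,E)=2|\rho|$. Then $\epsilon R(x,\tilde E)<2|\rho|$ at every other point with $x\geq a$ and $0<\tilde E\leq E$.}
\medskip

To prove (I), note that $h''>0$ at all points of $[0,a)$ where $Q>0$. For $E>0$ this follows from $(a,E)\notin\Omega$. For $-\lambda<E\leq0$ it holds because the bracket in Eq.~\eqref{hpp} is linear in $z$, non-negative at $z=0$ and positive at $z=1$.

Choose $\psi(0)=h(0)^{1/2}$ and $\psi'(0)=ih(0)^{-1/2}$. Then $J=1$ and $\mathcal L(0)=4$. By Eq.~\eqref{PG}, the first three derivatives of $P$ vanish at the origin and $P''''(0)=4\lambda h(0)>0$, so $P'>0$ for small $x>0$. As long as $Q>0$, Eq.~\eqref{lyap} gives
\begin{equation}
h'(x)P'(x)\geq\int_0^xh''P'\,d\tilde x .
\end{equation}
Hence $P'$ cannot have a first zero in $(0,a]$ at which $Q>0$, since the right-hand side would be positive there. Nor can it have a first zero at which $Q\leq0$, since there $P''=2(G-QP)>0$. This proves (I).

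For a barrier, (II) is immediate from Eq.~\eqref{series}. For a well, we apply Eq.~\eqref{lyap} to $f$, for which $\mathcal L(\infty)=4k=4J$. In $\Omega$ this gives
\begin{equation}
R(x,E)\geq I(x)\equiv\frac1{h'(x)}\int_x^\infty|h''|\,R\,d\tilde x . \label{mean}
\end{equation}
By Eq.~\eqref{series}, $R>0$ for large $x$. At fixed $E$, a last zero of $R$ inside $\Omega$ would contradict Eq.~\eqref{mean}, and (II) follows. We also have $I'=(|h''|/h')(I-R)\leq0$, so that
\begin{equation}
R(x,E)\geq I(x_1)\qquad\text{for }(x,E)\in\Omega,\ x_1\geq x. \label{mean2}
\end{equation}

We now prove (III) for $\lambda<2$, which includes all barriers. In this range each $\epsilon r_j$ with $j\geq1$ is positive and strictly increasing in $E$. So $\epsilon R$ is strictly increasing in $E$, and it suffices to consider $\tilde E=E$ and $x>a$.

For $j\geq1$, the inequality $r_{j+1}/r_j\geq1$ is equivalent to $-\lambda(1+1/j)\geq E$. It therefore holds on an initial segment of indices, possibly empty or infinite. The sequence $d_j=\epsilon r_j-2|\rho|$ thus starts from $d_0<0$, rises, possibly decreases afterwards, and tends to zero. Some $d_j$ is positive, because $\epsilon R(a,E)=2|\rho|$. Hence there is $j_0\geq1$ with $d_j\leq0$ for $j<j_0$ and $d_j>0$ for $j\geq j_0$. As in Descartes' rule of signs,
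\begin{equation}
\frac{\epsilon R-2|\rho|}{t\,z^{j_0}}=\sum_{j\geq0}d_jw_jz^{j-j_0}
\end{equation}
is then strictly increasing in $z$. It vanishes at $x=a$, so it is negative for $x>a$.

For $\lambda=2$ we have $\rho=0$ and there is nothing to prove. For $\lambda>2$ the $r_j$ no longer have a common sign, and (III) is proved in the Appendix with the help of Eq.~\eqref{mean2}.

\subsection{P\"oschl-Teller potential: the lattice}

We now repeat the potential \eqref{pot} with period $2a$. The band equation follows directly from Eq.~\eqref{jost}, as shown in the Appendix:
\begin{equation}
\cos2a\gamma=\frac1k\im\frac{f(a)f'(a)}{T^*}-\frac{\rho\,R(a,E)}{2\sinh^2\pi k}. \label{band}
\end{equation}
It extends to $E\leq0$ by analytic continuation. For integer $l$ the second term is absent and $f$ is elementary. In particular, for $l=1$,
\begin{equation}
\cos2a\gamma=\frac{k(k^2+2z-1)\cos2ka-t(2k^2+z)\sin2ka}{k(1+k^2)},
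\end{equation}
with $z$ and $t$ evaluated at $a$. After the change of units $a\to\alpha/2$, $k\to k/\alpha$, this is Eq.~(A6) of Di Filippo and Noce.\cite{difilippo}

Our main result is the following description of the gaps of Eq.~\eqref{band}.

\medskip
\noindent\textbf{Theorem.} \textit{Let $\lambda=l(l+1)$ be real and non-zero.}

\smallskip
\noindent(a) \textit{If $l$ is a positive integer, every gap is open, with $g_n(a)>0$ for all $n\geq1$ and all $a>0$.}

\smallskip
\noindent(b) \textit{Otherwise, let $\mathcal N=\{n_0+2,n_0+4,\dots\}$. If $n\notin\mathcal N$, then $\epsilon g_n(a)>0$ for all $a>0$. If $n\in\mathcal N$, the $n$-th gap closes at exactly one value $a=a_n$, with $\epsilon g_n>0$ for $a<a_n$ and $\epsilon g_n<0$ for $a>a_n$. The energy $E_n$ of the closed gap is positive, and}
\begin{equation}
\epsilon R(a_n,E_n)=2|\sin\pi l|. \label{closing}
\end{equation}

\noindent(c) \textit{In case (b), both $a_n$ and $E_n$ increase strictly along $\mathcal N$. In particular, a given lattice has at most one closed gap. For fixed $l$ and $n\to\infty$ in $\mathcal N$,}
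\begin{equation}
a_n=\frac\pi2\sqrt n-\frac38\ln n+\frac14\ln\left|\frac{l(l+1)}{\sin\pi l}\right|+o(1). \label{asym}
\end{equation}
\medskip

We begin the proof with the sign of $g_n$. If $(a,\mu_n)\notin\Omega$, then $\lambda>0$, because a barrier has only positive levels. Also $\mu_n>\min V=-\lambda$. Property (I) and the test \eqref{test} give
\begin{equation}
g_n(a)>0\qquad\text{if }(a,\mu_n)\notin\Omega. \label{outside}
\end{equation}
On the other hand, the test applied to $f$, together with Eq.~\eqref{Rzero}, gives
\begin{equation}
\sgn(\epsilon g_n)=\sgn\left[\epsilon R(a,\mu_n)-2(-1)^{n-n_0}|\rho|\right]\qquad\text{if }\mu_n>0. \label{inside}
\end{equation}
If $\rho=0$ or $n-n_0$ is odd, these two relations and (II) show that $\epsilon g_n>0$ for all $a$. This proves (a), and it proves (b) for odd $n-n_0$.

Assume from now on that $\rho\neq0$ and $n-n_0$ is even. For small $a$ we have $\epsilon g_n>0$. For a well this follows from Eq.~\eqref{outside} as soon as $\sech^2a\geq2/3$. For a barrier, the first non-zero term of Eq.~\eqref{series} gives $\epsilon R(a,\mu_n)\geq|\lambda|tzM(\mu_n)$, which diverges as $a\to0$ because $\mu_n\geq(n\pi/2a)^2$.

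Suppose next that $g_n(a)=0$. By Eqs.~\eqref{outside} and \eqref{inside}, the point $(a,\mu_n(a))$ satisfies the hypotheses of (III). Since $\mu_n$ is decreasing, (III) and Eq.~\eqref{inside} give $\epsilon g_n(\tilde a)<0$ for every $\tilde a>a$ with $\mu_n(\tilde a)>0$. The level $\mu_n$ cannot reach zero. Indeed, this would require $\lambda>0$, and at that point continuity would give $g_n\leq0$, contrary to Eq.~\eqref{outside}. We conclude that $g_n$ has at most one zero, that it changes sign there, and that a zero exists only if $\mu_n>0$ for all $a$.

An isolated well has $n_0+1$ bound states. If $n\leq n_0$, the min-max principle therefore makes $\mu_n$ negative for large $a$, and the gap never closes. If $n\geq n_0+2$, the same principle and strict monotonicity give $\mu_n>0$ for all $a$, as is also true for barriers. As $a\to\infty$ the level $\mu_n$ stays bounded, so the $r_j$ are uniformly bounded and $R(a,\mu_n)\to0$. Then $\epsilon g_n<0$ by Eq.~\eqref{inside}, and a zero exists. This completes (b).

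For (c), take $n<m$ in $\mathcal N$. If $a_m\leq a_n$, then
\[
E_m=\mu_m(a_m)>\mu_n(a_m)\geq E_n ,
\]
and (III) at $(a_m,E_m)$ contradicts Eq.~\eqref{closing} at $(a_n,E_n)$. So $a_m>a_n$. Property (III) at $(a_n,E_n)$ then rules out $E_m\leq E_n$.

Finally, put $k_n=\sqrt{E_n}$. Since $|V|\leq|\lambda|$,
\begin{equation}
\left|k_n^2-(n\pi/2a_n)^2\right|\leq|\lambda|, \label{box}
\end{equation}
so at least one of the increasing sequences $a_n$, $k_n$ diverges. By Eq.~\eqref{series},
\[
R=\lambda tzM(E)\left[1+O\!\left(\frac z{4+E}\right)\right]
\]
uniformly for $x\geq a_{n_0+2}$ and $E>0$. Equation~\eqref{closing} therefore forces both sequences to diverge. With $\Lambda=\ln|\lambda/\rho|$, it becomes
\begin{equation}
2a_n=\pi k_n-3\ln k_n+\Lambda+o(1). \label{ak}
\end{equation}
Equation~\eqref{box} now gives $n\pi=2a_nk_n+O(1)$. Eliminating $a_n$, we find $k_n=\sqrt n+(3/4\pi)\ln n-\Lambda/2\pi+o(1)$. Substitution in Eq.~\eqref{ak} yields Eq.~\eqref{asym} and ends the proof.

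Let us discuss some consequences for wells. Changing $\alpha$ at fixed lattice constant is the same as changing our $a$. Thus none of the gaps in the cases $l=1,2$ studied by Di Filippo and Noce closes at any finite $\alpha\neq0$, however narrow it looks. Equation~\eqref{outside} also shows that, for every $l>0$, two bands never touch at an energy $E\leq0$, and that all gaps are open when $\sech^2a\geq2/3$.

The theorem also fixes the topology of the bands. The Zak phase of an isolated band, referred to the centre of the well, is $0$ if its two edge states have the same parity and $\pi$ otherwise.\cite{kohn,zak} When all the $g_n$ are positive, band $m$ runs from $\nu_{m-1}$ to $\mu_m$, and both edges have parity $(-1)^{m-1}$. A negative $g_n$ changes the parity of one edge in each of the bands $n$ and $n+1$. For integer $l$, all Zak phases therefore vanish. For non-integer $l$, suppose that $a$ is not a closing value and that exactly $N$ of the $a_n$ lie below it. Then the $2N$ consecutive bands
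\begin{equation}
m=\lfloor l\rfloor+2,\ \dots,\ \lfloor l\rfloor+2N+1
\end{equation}
have Zak phase $\pi$, and all the others have Zak phase $0$. By Eq.~\eqref{asym}, $2N\sim(2a/\pi)^2$ for large $a$.

\section{Conclusions}

We have classified the band crossings of the periodic P\"oschl-Teller potential over its whole parameter range. For non-zero strength, all gaps stay open at every lattice constant if and only if $l$ is a positive integer, that is, if and only if the isolated potential is reflectionless. Otherwise, as the lattice is stretched, the gaps $n_0+2,n_0+4,\dots$ invert once each, in order of increasing index. For the lattice of wells this determines every Zak phase.

It is instructive to compare this with the lattice in which the same wells are added together without being cut. Up to a constant, that sum is the Lam\'e potential, which for integer $l$ has only $l$ open gaps.\cite{magnus} The strengths that close all but finitely many gaps of the summed lattice are thus exactly those for which no gap of the truncated lattice can be closed. We also note that Sec.~II does not rely on solvability, so it may be useful for other cells in which the convexity of $(E-V)^{-1/2}$ can be controlled.

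\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section*{APPENDIX}

We first derive Eq.~\eqref{band}. The initial conditions give $ku=\im[f'(0)f^*]$ and $kv=\im[f(0)^*f]$. Their product is
\begin{equation}
2k^2uv=\re\left\{[f(0)f'(0)]^*f^2\right\}-\tfrac12F'(0)F .
\end{equation}
Differentiating at $x=a$ and using Eqs.~\eqref{disc}, \eqref{jost} and \eqref{Rzero} gives the result.

The rest of the Appendix proves (III) for $\lambda>2$. We write $s=\lambda z$ and $\sigma=s/(4+E)$. The definition of $\Omega$ then reads
\begin{equation}
s<(2-3z)E. \label{om}
\end{equation}
We shall estimate $R$ for $z\leq1/2$, deduce that $R=2|\rho|$ can hold in $\Omega$ only where $s\leq1$, and show that $R$ is monotone there.

\medskip
\noindent\textit{Estimates for $z\leq1/2$.} Let $U=\cos^2(\theta/2)$ and $K_j=\int_0^\pi\cosh(k\theta)\,U^jd\theta$. We have $\partial_\theta^2U^j=j(j-\frac12)U^{j-1}-j^2U^j$, so two integrations by parts give $(j^2+E)K_j=j(j-\frac12)K_{j-1}$. Starting from $K_0=\sinh(\pi k)/k$, we obtain $K_j=\pi w_j\prod_{m>j}(1+E/m^2)$. Equation~\eqref{series} becomes
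\begin{equation}
R=2st\int_0^\pi\cosh(k\theta)\,U\,p(zU)\,d\theta\equiv st\,M(E)\,S(z,E),\qquad
p(\xi)={}_2F_1(1-l,l+2;2;\xi). \label{intrep}
\end{equation}
Since $M=2K_1$, the factor $S$ is the average of $p(zU)$ with a positive normalized weight. The average of $U$ with this weight is $K_2/K_1=3/(4+E)$.

We claim that $|p'|\leq\lambda/2$ on $[0,\frac12]$. We have $p'=-\frac12(\lambda-2)q$, where $q={}_2F_1(2-l,l+3;3;\xi)$ solves
\[
\xi(1-\xi)q''+3(1-2\xi)q'+(\lambda-6)q=0 .
\]
For $\lambda>6$ we use Sonin's argument:\cite{szego}
\begin{equation}
\left[(\lambda-6)q^2+\xi(1-\xi)q'^2\right]'=-5(1-2\xi)q'^2\leq0 ,
\end{equation}
so $|q|\leq1$ on $[0,\frac12]$. For $\lambda=6$, $q=1$. For $2<\lambda<6$, the Taylor coefficients $q_j$ are positive, with $q_1=(6-\lambda)/3$ and
\[
\frac{q_{j+1}}{q_j}=\frac{(j+2)(j+3)-\lambda}{(j+1)(j+3)}\leq\frac{j+4}{j+3}\leq\frac54\qquad(j\geq1).
\]
Hence $0<q\leq1+\frac49(6-\lambda)$ on $[0,\frac12]$. Since $(\lambda-2)(6-\lambda)\leq4$, we get $(\lambda-2)q\leq\lambda-2+\frac{16}9<\lambda$. The claim follows, and averaging gives
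\begin{equation}
p(zU)\geq1-\frac s2,\qquad S\geq1-\frac32\sigma,\qquad |z\,\partial_zS|\leq\frac32\sigma\qquad(z\leq\tfrac12). \label{lip}
\end{equation}

These bounds can be carried to the rest of $\Omega$ by Eq.~\eqref{mean2}. Let $(x,E)\in\Omega$, and let $x_1\geq x$ be a point with $z_1\leq1/2$ and $s_1\leq8/5$, where the subscript denotes values at $x_1$. The function $(E+s)^{3/2}(1-\frac32\sigma)$ is non-decreasing on $0\leq s\leq8/5$, because its logarithmic derivative is
\[
\frac32\left[\frac1{E+s}-\frac1{4+E-\frac32s}\right].
\]
By Eqs.~\eqref{hpp}, \eqref{intrep} and \eqref{lip}, we therefore have $R\geq ME^{3/2}h'$ beyond $x_1$. Since $\int_{x_1}^\infty|h''|h'\,d\tilde x=h'(x_1)^2/2$, Eq.~\eqref{mean2} gives
\begin{equation}
R(x,E)\geq\frac{s_1t_1}2\left(\frac E{E+s_1}\right)^{3/2}M(E). \label{low}
\end{equation}
The right-hand side increases with $E$.

\medskip
\noindent\textit{The region $s>1$.} We show that $R>2|\rho|$ at every point of $\Omega$ with $s>1$. We need three values of the elementary function $M$:
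\begin{equation}
M(1/2)>4.29,\qquad M(17/10)>8.5,\qquad M(2)>10 .
\end{equation}
The following three cases cover the region.

(i) Suppose $z\leq1/2$ and $1<s\leq17/5$. Then $t\geq1/\sqrt2$, and $E>s/2$ by Eq.~\eqref{om}. Equation~\eqref{lip} gives
\begin{equation}
\sqrt2\,R\geq\frac{s(8-2s)}{8+s}\,M(s/2)=\frac\pi4\,s(4-s)\prod_{m\geq3}\left(1+\frac s{2m^2}\right).
\end{equation}
The last expression is log-concave, so its minimum on $[1,17/5]$ lies at an endpoint. The two endpoint values exceed $2.86$ and $3.04$, both larger than $2\sqrt2$. Thus $R>2$.

(ii) Suppose $s>17/5$. Then $E>17/10$, and $\lambda>5$ because $z<2/3$. Choose $s_1=8/5$, so that $z_1<8/25$ and $t_1>\sqrt{17}/5$. Equation~\eqref{low} gives
\begin{equation}
R>\frac45\cdot\frac{\sqrt{17}}5\left(\frac{17}{33}\right)^{3/2}\times8.5>2.07 .
\end{equation}

(iii) Suppose $z>1/2$. Then Eq.~\eqref{om} implies $E>\lambda>2$. Choose $s_1=1$, so that $z_1=1/\lambda<1/2$. Equation~\eqref{low} gives
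\begin{equation}
R>5\sqrt{1-\frac1\lambda}\left(\frac\lambda{\lambda+1}\right)^{3/2}.
\end{equation}
For $\lambda\geq5/2$ this exceeds $2.3$. For $2<\lambda<5/2$ it exceeds $1.9$, while $2|\rho|\leq2\pi(l-1)<2\pi(\lambda-2)/3<\pi/3$.

In each case $R>2|\rho|$. The point $(a,E)$ in the hypothesis of (III) must therefore have $s\leq1$.

\medskip
\noindent\textit{The region $s\leq1$.} For all $x\geq a$ we now have $s\leq1$, $z<1/2$ and $(x,E)\in\Omega$. By Eq.~\eqref{lip}, the integrand in Eq.~\eqref{intrep} is positive for $0\leq\theta<\pi$. Hence $R(x,\tilde E)$ is strictly increasing in $\tilde E$ on the whole half-line $\tilde E>0$.

It remains to show that $R(x,E)$ decreases strictly with $x$, that is, that $\partial_zR>0$. From Eqs.~\eqref{intrep} and \eqref{lip},
\begin{equation}
\frac{2t}{\lambda M}\,\partial_zR=(2-3z)S+2(1-z)z\,\partial_zS\geq2-3z-\frac32(4-5z)\sigma . \label{dz}
\end{equation}
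Equation~\eqref{om} and $s\leq1$ give
\[
\sigma<\frac{(2-3z)s}{4(2-3z)+s}\leq\frac{2-3z}{9-12z}.
\]
The right-hand side of Eq.~\eqref{dz} is therefore larger than $(2-3z)^2/(6-8z)>0$.

Consequently $R(x,\tilde E)\leq R(x,E)\leq R(a,E)=2|\rho|$ for $x\geq a$ and $0<\tilde E\leq E$, with equality throughout only at $(a,E)$. This proves (III).

\begin{thebibliography}{99}
\bibitem{kronig} R. de L. Kronig and W. G. Penney, Proc. R. Soc. London A \textbf{130}, 499 (1931).
\bibitem{shockley} W. Shockley, Phys. Rev. \textbf{56}, 317 (1939).
\bibitem{kohn} W. Kohn, Phys. Rev. \textbf{115}, 809 (1959).
\bibitem{zak} J. Zak, Phys. Rev. Lett. \textbf{62}, 2747 (1989).
\bibitem{huang} M.-J. Huang, Proc. Amer. Math. Soc. \textbf{125}, 775 (1997).
\bibitem{eastham} M. S. P. Eastham, \textit{The Spectral Theory of Periodic Differential Equations} (Scottish Academic Press, Edinburgh, 1973).
\bibitem{ince} E. L. Ince, Proc. Cambridge Philos. Soc. \textbf{21}, 117 (1922).
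\bibitem{magnus} W. Magnus and S. Winkler, \textit{Hill's Equation} (Interscience, New York, 1966).
\bibitem{yoshitomi} K. Yoshitomi, \textit{Coexistence problems for the Hill equations with 3-step potentials}, RIMS K\^oky\^uroku \textbf{1364}, 155 (2004).
\bibitem{camara} U. Camara da Silva, \textit{From isolated singular wells to exact Bloch bands: the trigonometric P\"oschl-Teller lattice}, arXiv:2610.16072.
\bibitem{scarf} F. L. Scarf, Phys. Rev. \textbf{112}, 1137 (1958).
\bibitem{gesztesy} F. Gesztesy, C. Macedo, and L. Streit, J. Phys. A \textbf{18}, L503 (1985).
\bibitem{difilippo} F. Di Filippo and C. Noce, \textit{Exact electronic bands for a periodic P\"oschl-Teller potential}, arXiv:1606.08837.
\bibitem{santamaria} L. Santamaria-Sanz, \textit{Quantum field theory at finite temperature for 3D periodic backgrounds}, arXiv:2311.08435.
\bibitem{milne} W. E. Milne, Phys. Rev. \textbf{35}, 863 (1930).
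\bibitem{hartman} P. Hartman, Amer. J. Math. \textbf{83}, 154 (1961).
\bibitem{lazer} A. C. Lazer, Michigan Math. J. \textbf{12}, 193 (1965).
\bibitem{poschl} G. P\"oschl and E. Teller, Z. Phys. \textbf{83}, 143 (1933).
\bibitem{flugge} S. Fl\"ugge, \textit{Practical Quantum Mechanics} (Springer, Berlin, 1971).
\bibitem{cooper} F. Cooper, A. Khare, and U. Sukhatme, Phys. Rep. \textbf{251}, 267 (1995).
\bibitem{bailey} W. N. Bailey, \textit{Generalized Hypergeometric Series} (Cambridge University Press, Cambridge, 1935).
\bibitem{szego} G. Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975), Chap.~VII.
\end{thebibliography}

\end{document}
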